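\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clsp}{\operatorname{\overline{span}}}

\begin{document}

\title[Commutative corners for higher-rank graphs]{Commutative corners, and the $C^*$-algebras of universal covers of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05 (primary); 18D99 (secondary)}
\keywords{$k$-graph; $C^*$-algebra; universal cover; Fell algebra; full corner}

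\begin{abstract}
We give a short proof of the structure theorem of Brownlowe, Kumjian, Pask and Sims for the $C^*$-algebra of the universal cover of a row-finite source-free $k$-graph. When the diagonal sub-$1$-graph of the cover is simply connected, we write down a set of vertices that determines a full commutative corner. This replaces the path groupoid, the analysis of its orbit space and the Dixmier--Douady theorem in the original argument. We also show that the embeddability hypothesis in that part of the theorem is redundant.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank graphs, or $k$-graphs, were introduced by Kumjian and Pask \cite{KP2}, and much of their theory is modelled on that of directed graphs. Covering theory is an example. A connected $k$-graph $\Lambda$ has a fundamental group $\pi_1(\Lambda,v)$ and a universal cover $\Sigma$ \cite{PQR1,PQR2}, and if $\Lambda$ is row-finite and source-free, then $C^*(\Lambda)$ is Rieffel--Morita equivalent to $C^*(\Sigma)\rtimes\pi_1(\Lambda,v)$ \cite{KP2}. When $k=1$ the cover is a tree, and $C^*(\Sigma)$ is Rieffel--Morita equivalent to a commutative algebra \cite{KP1}. How much of this last fact survives in higher rank?

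The main theorem of Brownlowe, Kumjian, Pask and Sims \cite[Theorem~4.1]{BKPS} gives an answer in three parts. The algebra $C^*(\Sigma)$ is always AF. It is of type I$_0$, with spectrum covered by zero-dimensional compact open Hausdorff sets, if $\Lambda$ embeds in its fundamental groupoid. And it is Rieffel--Morita equivalent to a commutative algebra if, in addition, the $1$-graph $\Sigma^{\NN\one}$ of paths of diagonal degree is simply connected. Most of the work is in the third part. There the spectrum of $C^*(\Sigma)$ is identified with the orbit space of the path groupoid by a theorem of Clark \cite{Clark}. That space is shown to be homeomorphic to the orbit space of a directed forest, which is Hausdorff by \cite{KP1}. So $C^*(\Sigma)$ has continuous trace, its Dixmier--Douady class vanishes for reasons of dimension, and the Dixmier--Douady theorem applies.

Our proof, of Theorem~\ref{thm:main} below, finds the commutative algebra inside $C^*(\Sigma)$. Call a set $T$ of vertices \emph{thin} if distinct paths with range in $T$ have distinct sources. The Cuntz--Krieger relations show at once that the corner determined by a thin set is commutative (Proposition~\ref{prop:corner}). If $\Lambda$ embeds, then each single vertex of $\Sigma$ is thin, and this gives the second part. If $\Sigma^{\NN\one}$ is simply connected, then a choice of roots in the forest yields an explicit thin set whose corner is full (Proposition~\ref{prop:forest}), and this gives the third. No infinite paths appear, and the rank-one theorem of \cite{KP1} is reproved along the way. The third part does not use embeddability, which turns out to follow from the other hypothesis; this answers a question from \cite{BKPS} for source-free $k$-graphs (Remark~\ref{rmk:embeds}).

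Several ingredients come from earlier work. Lemma~\ref{lem:cover} condenses arguments from \cite[Propositions 3.6, 3.13 and~4.2]{BKPS}, and Proposition~\ref{prop:AF} is \cite[Lemma~5.4]{KP2}; we prove both in full. The directed graph $E$ in the proof of Proposition~\ref{prop:forest} is the one in \cite[Lemma~4.12]{BKPS}, and the one-vertex case of Proposition~\ref{prop:corner} is obtained using groupoids in \cite[Proposition~4.4]{BKPS}. Corners determined by sets of vertices, and the test for their fullness by hereditary saturated sets, are standard \cite{Allen,RSY}. The nearest relatives of our construction that we know are both in rank one: Crisp \cite{Crisp} describes the corner at a given set of vertices using a directed subtree rooted at that set, and Spielberg \cite[Section~1]{Spielberg} builds the boundary of a directed tree from disjoint unions of sets of descendants. Our contribution is the choice of the set $T$, and the observation that it makes any analysis of the spectrum unnecessary in the third part.

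\section{Background and preliminaries}

\subsection{Higher-rank graphs}

Following \cite{KP2}, a \emph{$k$-graph} is a countable category $\Gamma$ with a functor $d:\Gamma\to\NN^k$ such that each $\lambda$ of degree $m+n$ factorises in exactly one way as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Such a category is cancellative. Its morphisms are called \emph{paths}. We put $\Gamma^n=d^{-1}(n)$, and identify $\Gamma^0$ with the set of objects, or \emph{vertices}. For $U,V\subseteq\Gamma^0$ and $X\subseteq\Gamma$, we put $UX=X\cap r^{-1}(U)$ and $UXV=UX\cap s^{-1}(V)$, omitting braces around single vertices. We call $\Gamma$ \emph{row-finite} if every $w\Gamma^n$ is finite, and \emph{source-free} if every $w\Gamma^n$ is nonempty.

A set $J\subseteq\Gamma^0$ is \emph{hereditary} if $s(J\Gamma)\subseteq J$. It is \emph{saturated} if it contains each vertex $w$ for which $s(w\Gamma^n)\subseteq J$ for some $n\in\NN^k$.

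Let $\one=(1,\dots,1)$. By unique factorisation, $\Gamma^{\NN\one}=\bigcup_{m\in\NN}\Gamma^{m\one}$ is the path category of the directed graph with vertices $\Gamma^0$ and edges $\Gamma^{\one}$. Paths in a directed graph are written $e_1\cdots e_m$ with $s(e_j)=r(e_{j+1})$. A directed graph is a \emph{forest} if it has no undirected cycles, where loops and pairs of edges with the same ends count as cycles.

\subsection{Fundamental groupoids and universal covers}

The \emph{fundamental groupoid} $\Pi(\Gamma)$ has unit space $\Gamma^0$, and comes with a functor $i:\Gamma\to\Pi(\Gamma)$ through which every functor from $\Gamma$ to a groupoid factors uniquely \cite{PQR1}. We say that $\Gamma$ \emph{embeds} if $i$ is injective. The isotropy group of $\Pi(\Gamma)$ at $v$ is denoted $\pi_1(\Gamma,v)$. The $k$-graph is \emph{connected} if $\Pi(\Gamma)$ is transitive, and \emph{simply connected} if every $\pi_1(\Gamma,v)$ is trivial.

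\begin{lem}\label{lem:forest}
If the path category of a directed graph is simply connected, then the graph is a forest.
\end{lem}

\begin{proof}
Regarding a path as a word in the free group on the edges defines a functor, which factors through the fundamental groupoid. An undirected cycle would give an element of an isotropy group whose image is a nonempty reduced word.
\end{proof}

Given a functor $\eta$ from a $k$-graph $\Lambda$ to a countable group $G$, the \emph{skew product} $G\times_\eta\Lambda$ is the $k$-graph $G\times\Lambda$ in which $(g,\lambda)$ has degree $d(\lambda)$, range $(g,r(\lambda))$ and source $(g\eta(\lambda),s(\lambda))$, and $(g,\lambda)(g\eta(\lambda),\mu)=(g,\lambda\mu)$. The projection $p(g,\lambda)=\lambda$ is a degree-preserving functor that maps the paths with range $(g,w)$ bijectively onto $w\Lambda$. So the skew product is row-finite and source-free whenever $\Lambda$ is.

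If $\Lambda$ is connected and $v\in\Lambda^0$, then there is a functor $\eta:\Lambda\to\pi_1(\Lambda,v)$ for which
\[
\Sigma:=\pi_1(\Lambda,v)\times_\eta\Lambda
\]
is the universal cover of $\Lambda$, and this cover is connected and simply connected \cite[Theorem~2.7 and Corollaries 3.9 and~6.5]{PQR2}. If $\Lambda$ has just one vertex, we can take $\eta=i$.

\subsection{The \texorpdfstring{$C^*$}{C*}-algebra of a \texorpdfstring{$k$}{k}-graph}

For a row-finite source-free $k$-graph $\Gamma$, the algebra $C^*(\Gamma)$ is universal for partial isometries $s_\lambda$, $\lambda\in\Gamma$, such that the $s_w$, $w\in\Gamma^0$, are mutually orthogonal projections, $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$, and
\begin{equation}\label{eq:CK}
s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_w=\sum_{\alpha\in w\Gamma^n}s_\alpha s_\alpha^*\qquad(\lambda\in\Gamma,\ w\in\Gamma^0,\ n\in\NN^k).
\end{equation}
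These relations give
\begin{align}
s_\mu^*s_\nu&=\delta_{\mu,\nu}\,s_{s(\mu)} &&\text{if $d(\mu)=d(\nu)$ or $r(\mu)\ne r(\nu)$,}\label{eq:orth}\\
s_\mu s_\nu^*&=\sum_{\alpha\in w\Gamma^n}s_{\mu\alpha}s_{\nu\alpha}^* &&\text{if $s(\mu)=s(\nu)=w$ and $n\in\NN^k$.}\label{eq:expand}
\end{align}
Also $s_\mu s_\nu^*=0$ if $s(\mu)\neq s(\nu)$, and $C^*(\Gamma)=\clsp\{s_\mu s_\nu^*:s(\mu)=s(\nu)\}$ \cite[Lemma~3.1]{KP2}. For $T\subseteq\Gamma^0$, it follows that $\sum_{t\in T}s_t$ converges strictly to a multiplier projection $P_T$, and that $P_Ts_\mu$ is $s_\mu$ if $r(\mu)\in T$ and is $0$ otherwise. We write $I_T$ for the closed ideal generated by $\{s_t:t\in T\}$; it is the closed span of $C^*(\Gamma)P_TC^*(\Gamma)$.

For $\Lambda$ connected, row-finite and source-free, left translation induces an action of $G=\pi_1(\Lambda,v)$ on $C^*(\Sigma)$, and $C^*(\Sigma)\rtimes G\cong C^*(\Lambda)\otimes\mathcal{K}(\ell^2(G))$ \cite[Theorem~5.7]{KP2}. As in \cite{BKPS}, this is the setting for the main theorem. It plays no part in the analysis of $C^*(\Sigma)$.

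We need two textbook facts about a $C^*$-algebra $A$ \cite[Example~3.6, Section~3.3 and Appendix~A]{RW}.
\begin{itemize}
\item[(M1)] If $P$ is a multiplier projection of $A$, then $PAP$ is Rieffel--Morita equivalent to the ideal $\clsp APA$.
\item[(M2)] Rieffel--Morita equivalent algebras have homeomorphic spectra, and the spectrum of an ideal $I$ of $A$ is homeomorphic to the open set $\{\rho\in\widehat A:\rho(I)\neq0\}$.
\end{itemize}
A positive element $a\in A$ is \emph{abelian} if $\overline{aAa}$ is commutative, and $A$ is of \emph{type I$_0$} if its abelian elements generate it as a $C^*$-algebra \cite[Section~6.1]{Pedersen}. Such algebras are also known as Fell algebras; see \cite[Theorem~3.3]{aHKS}.

\section{Thin sets of vertices}

In this section $\Lambda$ is a connected row-finite source-free $k$-graph and $\Sigma$ is its universal cover. We describe two ways of finding thin sets in $\Sigma$.

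\begin{dfn}
A set $T$ of vertices in a $k$-graph $\Gamma$ is \emph{thin} if the source map is injective on $T\Gamma$.
\end{dfn}

\begin{lem}\label{lem:cover}
There is a function $f:\Sigma^0\to\ZZ^k$ such that
\begin{equation}\label{eq:height}
d(\mu)=f(s(\mu))-f(r(\mu))\qquad\text{for all }\mu\in\Sigma.
\end{equation}
If $\Lambda$ embeds, then $\{w\}$ is thin for each $w\in\Sigma^0$.
\end{lem}

\begin{proof}
Since $\Sigma$ is connected and simply connected, $\Pi(\Sigma)$ has exactly one element $\gamma_{u,w}$ with range $u$ and source $w$, for each $u,w\in\Sigma^0$. The degree functor induces $\tilde d:\Pi(\Sigma)\to\ZZ^k$. Fix $u$ and put $f(w)=\tilde d(\gamma_{u,w})$. Applying $\tilde d$ to $\gamma_{u,r(\mu)}\,i(\mu)=\gamma_{u,s(\mu)}$ gives~\eqref{eq:height}.

If $\mu,\nu\in w\Sigma$ have the same source, then they have the same image in $\Pi(\Sigma)$. The functor $i\circ p:\Sigma\to\Pi(\Lambda)$ factors through $\Pi(\Sigma)$, so $i(p(\mu))=i(p(\nu))$. If $\Lambda$ embeds, then $p(\mu)=p(\nu)$, and hence $\mu=\nu$ because $p$ is injective on $w\Sigma$.
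\end{proof}

\begin{prop}\label{prop:forest}
Suppose that $\Sigma^{\NN\one}$ is simply connected. Then there is a thin set $T\subseteq\Sigma^0$ such that the only hereditary saturated set containing $T$ is $\Sigma^0$.
\end{prop}

\begin{proof}
Let $W=f^{-1}(\ZZ\one)$, and let $E$ be the directed graph with vertices $W$ and edges $E^1=W\Sigma^{\one}$. By~\eqref{eq:height}, the paths in $E$ are exactly the elements of $W\Sigma W$. Taking $n=m\one-f(w)$ with $m$ large shows that
\begin{equation}\label{eq:reach}
\text{for each $w\in\Sigma^0$ there exists $n\in\NN^k$ with $s(w\Sigma^n)\subseteq W$.}
\end{equation}

By Lemma~\ref{lem:forest}, $E$ is a forest. Choose a root in each component, and let $|w|$ be the undirected distance from $w\in W$ to the root of its component. Then $|s(e)|=|r(e)|\pm1$ for every edge $e$, and at most one edge joins any given vertex to a vertex nearer the root. Call $e$ \emph{outward} if $|s(e)|>|r(e)|$, and define
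\[
H=\{w\in W:\text{every edge with range $w$ is outward}\},\qquad T=H\setminus s(HE^1).
\]
An outward edge $e$ joins $s(e)$ to a vertex nearer the root. So would a second outward edge with source $s(e)$, or a non-outward edge with range $s(e)$. Hence
\begin{equation}\label{eq:outward}
\text{if $e$ is outward, then $s(e)\in H$, and no other outward edge has source $s(e)$.}
\end{equation}

To see that $T$ is thin, fix $\mu,\nu\in T\Sigma$ with the same source. By~\eqref{eq:reach} there exists $\alpha\in s(\mu)\Sigma W$, and it suffices to show that $\mu\alpha=\nu\alpha$. So we may assume that $\mu$ and $\nu$ are paths in $E$, with $\nu$ no longer than $\mu$. Reading them from their ranges, \eqref{eq:outward} shows that all their vertices lie in $H$ and all their edges are outward. Reading them from their common source, \eqref{eq:outward} then shows that $\mu=\mu'\nu$ for some $\mu'$. Since $s(\mu')=r(\nu)\notin s(HE^1)$, the path $\mu'$ has no edges. So $\mu=\nu$.

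Now let $J\supseteq T$ be hereditary and saturated. A vertex $w\in H$ either lies in $T$, or is the source of an edge whose range is in $H$ and is nearer the root. Since $J$ is hereditary, induction on $|w|$ gives $H\subseteq J$. For any $w\in W$, each edge in $wE^1=w\Sigma^{\one}$ either is outward, and so has its source in $H$, or has its source nearer the root than $w$. Since $J$ is saturated, induction on $|w|$ gives $W\subseteq J$. Saturation and~\eqref{eq:reach} then give $J=\Sigma^0$.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-algebraic consequences}

Parts (i) and~(ii) of the following theorem are those of \cite[Theorem~4.1]{BKPS}. Part~(iii) omits the hypothesis that $\Lambda$ embeds, and identifies the commutative algebra.

\begin{thm}\label{thm:main}
Suppose that $\Lambda$ is a connected row-finite source-free $k$-graph with universal cover $\Sigma=\pi_1(\Lambda,v)\times_\eta\Lambda$. Then $C^*(\Sigma)\rtimes\pi_1(\Lambda,v)$ is Rieffel--Morita equivalent to $C^*(\Lambda)$, and the following hold.
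\begin{enumerate}[(i)]
\item $C^*(\Sigma)$ is an AF algebra.
\item If $\Lambda$ embeds in $\Pi(\Lambda)$, then $C^*(\Sigma)$ is of type I$_0$, and its spectrum is a union of open subsets that are compact, Hausdorff and zero-dimensional.
\item If $\Sigma^{\NN\one}$ is simply connected, then for some $T\subseteq\Sigma^0$ the corner $P_TC^*(\Sigma)P_T$ is a commutative AF algebra that is Rieffel--Morita equivalent to $C^*(\Sigma)$.
\end{enumerate}
\end{thm}

The opening assertion is \cite[Theorem~5.7]{KP2}, recalled in Section~2. The rest follows from Section~3 and two computations. Throughout, we write $A=C^*(\Sigma)$.

\begin{prop}\label{prop:AF}
For each finite $F\subseteq\Sigma$, the $C^*$-algebra $A_F$ generated by $\{s_\mu s_\nu^*:\mu,\nu\in F\}$ is finite-dimensional.
\end{prop}

\begin{proof}
Choose $n\in\ZZ^k$ with $n\geq f(s(\mu))$ for all $\mu\in F$, and consider the finite set
\[
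F'=\{\mu\alpha:\mu\in F,\ \alpha\in s(\mu)\Sigma^{\,n-f(s(\mu))}\}.
\]
Each $\beta\in F'$ has degree $n-f(r(\beta))$ by~\eqref{eq:height}, so \eqref{eq:orth} applies to every pair of paths in $F'$. Hence $\operatorname{span}\{s_\beta s_\gamma^*:\beta,\gamma\in F'\}$ is a finite-dimensional $*$-algebra. It contains $A_F$ by~\eqref{eq:expand}.
\end{proof}

\begin{prop}\label{prop:corner}
If $T\subseteq\Sigma^0$ is thin, then $P_TAP_T$ is commutative, is generated by projections, and is Rieffel--Morita equivalent to $I_T$.
\end{prop}

\begin{proof}
Since $T$ is thin,
\[
P_TAP_T=\clsp\{s_\mu s_\nu^*:\mu,\nu\in T\Sigma,\ s(\mu)=s(\nu)\}=\clsp\{s_\mu s_\mu^*:\mu\in T\Sigma\}.
\]
The projections $s_\mu s_\mu^*$ and $s_\nu s_\nu^*$ commute, because \eqref{eq:expand} expresses both as sums of members of the orthogonal family $\{s_\lambda s_\lambda^*:d(\lambda)=d(\mu)+d(\nu)\}$. The last assertion is~(M1).
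\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Write $\Sigma$ as an increasing union of finite sets $F_j$. The algebras $A_{F_j}$ increase, have dense union, and are finite-dimensional by Proposition~\ref{prop:AF}.

(ii) Fix $w\in\Sigma^0$. By Lemma~\ref{lem:cover} and Proposition~\ref{prop:corner}, the unital algebra $s_wAs_w$ is commutative and generated by projections, so its spectrum is compact, Hausdorff and zero-dimensional. By (M2), this spectrum is homeomorphic to the open set $\{\rho\in\widehat A:\rho(s_w)\ne0\}$. These sets cover $\widehat A$, because a representation that kills every $s_w$ kills every $s_\lambda$.

If $x\in As_w$, then $xx^*$ is abelian. Indeed, $xx^*Axx^*\subseteq x(s_wAs_w)x^*$, and for $a,b\in s_wAs_w$ the product $(xax^*)(xbx^*)=xa(x^*x)bx^*$ is symmetric in $a$ and $b$, since $x^*x\in s_wAs_w$. So if $s(\mu)=s(\nu)=w$, then
\[
s_\mu s_\nu^*=\frac14\sum_{z^4=1}z\,(s_\mu+zs_\nu)(s_\mu+zs_\nu)^*
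\]
is a linear combination of abelian elements. Thus $A$ is of type I$_0$.

(iii) Take $T$ as in Proposition~\ref{prop:forest}. The set $J=\{w\in\Sigma^0:s_w\in I_T\}$ contains $T$. It is hereditary and saturated because, by~\eqref{eq:CK},
\[
s_{s(\lambda)}=s_\lambda^*s_{r(\lambda)}s_\lambda\qquad\text{and}\qquad s_w=\sum_{\alpha\in w\Sigma^n}s_\alpha s_{s(\alpha)}s_\alpha^*.
\]
So $J=\Sigma^0$, and hence $I_T=A$. By Proposition~\ref{prop:corner}, $A$ is Rieffel--Morita equivalent to $P_TAP_T$, which is generated by countably many commuting projections and is therefore a commutative AF algebra.
\end{proof}

We close with a remark and an example concerning the hypothesis of part~(iii).

\begin{rmk}\label{rmk:embeds}
It is asked in \cite[Remark~4.18(ii)]{BKPS} whether a $k$-graph $\Gamma$ must embed if $\Gamma$ and $\Gamma^{\NN\one}$ are both simply connected. For source-free $\Gamma$ the answer is yes, and only the condition on $\Gamma^{\NN\one}$ is needed. Suppose that $i(\mu)=i(\nu)$. Then $\mu$ and $\nu$ have the same range, source and degree. Choose $\alpha\in s(\mu)\Gamma$ with $d(\mu\alpha)\in\NN\one$. By Lemma~\ref{lem:forest}, $\mu\alpha$ and $\nu\alpha$ are paths in a forest. They have the same range and source, so they are equal, and $\mu=\nu$.

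In particular, under the hypothesis of Theorem~\ref{thm:main}(iii), $\Sigma$ embeds. So does $\Lambda$. For if $\lambda,\lambda'\in\Lambda$ satisfy $i(\lambda)=i(\lambda')$, then $\eta(\lambda)=\eta(\lambda')$, so $(1,\lambda)$ and $(1,\lambda')$ have the same range and source in $\Sigma$. As $\Sigma$ is simply connected and embeds, they are equal.
\end{rmk}

\begin{example}
Let $B$ be the $1$-graph with one vertex and two edges $a,b$. Its universal cover $\Gamma$ is the Cayley tree of the free group $\FF_2$, with an edge from $gx$ to $g$ for each $g\in\FF_2$ and $x\in\{a,b\}$. Take the identity as root. Then $H$ consists of the reduced words that do not end in $a^{-1}$ or $b^{-1}$, and $T$ consists of the identity and the reduced words ending in $a^{-1}b$ or $b^{-1}a$.

The $2$-graph $B\times B$ embeds in its fundamental group $\FF_2\times\FF_2$, and its universal cover is $\Sigma=\Gamma\times\Gamma$. We have $C^*(\Sigma)\cong C^*(\Gamma)\otimes C^*(\Gamma)$ \cite[Corollary~3.5]{KP2}, and $P_T\otimes P_T$ determines a full commutative corner. However, each of the vertices $(a,a)$ and $(b,a)$ is joined to each of $(1,1)$ and $(1,ab^{-1})$ by a path of degree $\one$, so $\Sigma^{\NN\one}$ is not simply connected by Lemma~\ref{lem:forest}. Thus the hypothesis of part~(iii) is not necessary, and the word ``characterises'' in the abstract of \cite{BKPS} should be read as the sufficient condition stated in their Theorem~4.1.
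\end{example}

\end{document}
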